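\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\pd}{\mathbb{P}}
\newcommand{\ds}{\delta_S}
\newcommand{\half}{\tfrac12}
\newcommand{\frob}[1]{\|#1\|_{\mathrm{F}}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\title{The S-divergence and the Cauchy--Schwarz inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The S-divergence compares two positive definite matrices through the
determinants of the matrices and of their average. Sra proved that its square
root is a metric, by combining a Hilbert space embedding of the scalar case
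with an eigenvalue rearrangement inequality. We give a short proof that needs
neither ingredient. The Cayley transform yields a ``law of cosines'' for the
divergence, and the cross term in this law is bounded using only $1+x\le e^x$
and the Cauchy--Schwarz inequality. The argument also shows that (a) the
triangle inequality is strict except in the trivial cases; and (b) with a small
change, it proves Zhang's recent extension to tracial $C^*$-algebras.
\end{abstract}

\section{Introduction}

Among the ways of measuring dissimilarity between positive definite matrices,
the S-divergence is one of the cheapest to evaluate, which explains its use in
searching collections of covariance matrices~\cite{cherian}. The central fact
about it is Sra's theorem~\cite{sra} that it is the square of a metric. Other
results rest on this one, notably the metric property of the quantum
Jensen--Shannon divergence~\cite{virosztek}.

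This paper proves Sra's theorem by a direct computation, for complex matrices
of every size. Apart from the spectral theorem, the only matrix theory we use
is that a square matrix is triangular in some orthonormal
basis~\cite[Thm.~2.3.1]{horn}.

\subsection{Background and notation}

We write $\pd_n$ for the set of $n\times n$ Hermitian positive definite
matrices. On $\C^n$ we use the inner product $\ip{x}{y}=x^*y$ and its norm
$\|x\|$. The Frobenius norm $\frob{P}=(\tr P^*P)^{1/2}$ satisfies
$\frob{P}^2=\frob{P^*}^2=\sum_i\|Pu_i\|^2$ for every orthonormal basis
$u_1,\dots,u_n$. The \emph{S-divergence} is
\begin{equation}\label{eq.S}
  S(X,Y):=\log\det\Bigl(\frac{X+Y}{2}\Bigr)-\half\log\det X-\half\log\det Y,
  \qquad X,Y\in\pd_n.
\end{equation}
The \emph{Cayley transform} of $A\in\pd_n$ is
\[
  \hat A:=(A-I)(A+I)^{-1}=(A+I)^{-1}(A-I).
\]
It is Hermitian, its eigenvalues lie in $(-1,1)$, and it vanishes only for
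$A=I$.

A congruence moves the intermediate point of any triangle to $I$. In that
position, our proof of the triangle inequality for $\sqrt S$ is the chain
\[
  S(A,B)-S(A,I)-S(B,I)=\log\det(I-\hat A\hat B)
  \le\frob{\hat A}\frob{\hat B}\le 2\sqrt{S(A,I)\,S(B,I)},
\]
each link of which takes a few lines to verify.

The theorem was conjectured in~\cite{cherian,chebbi}, and Chebbi and
Moakher~\cite{chebbi} established it for commuting matrices. The present
argument relates to the subsequent work as follows.
\begin{itemize}
\item Sra~\cite{sra} first treats scalars, using Schoenberg's theory of
  negative definite kernels and a Gamma integral. Minkowski's inequality then
  gives the diagonal case. The general case follows by simultaneous
  diagonalization and Fiedler's bound~\cite{fiedler} for $\det(A+B)$ in terms
  of the ordered eigenvalues of $A$ and $B$. We share with that proof only the
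  use of congruence invariance. In particular, we need no scalar case and no
  comparison between the spectra of $A$, $B$ and $A+B$.
\item Zhang~\cite{zhang} extends the theorem to tracial $C^*$-algebras along
  the same route. There the scalar embedding is given by an explicit integral,
  and a rearrangement inequality of Fack and Kosaki takes the place of
  Fiedler's bound. Both steps are avoided here (see \S\ref{sec.trace}).
\item The closest precedent for our method is another paper of
  Sra~\cite[\S\S2--3]{sra.hua}, which contains the Cayley transform
  identity~\eqref{eq.factor}. It is used there in the opposite direction: the
  metric property of the S-divergence is taken as known and transferred to
  contractions. Our determinant bound, Lemma~\ref{lem.det}, is also a standard
  fact. What we believe to be new is the observation that these two elementary
  facts prove the theorem.
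\end{itemize}

\section{The S-divergence}

We record the two identities that we need. The first is well known~\cite{sra}.

\begin{proposition}[Congruence invariance]\label{prop.cong}
If $X,Y\in\pd_n$ and $G$ is invertible, then $S(G^*XG,G^*YG)=S(X,Y)$.
\end{proposition}
\begin{proof}
Each of the three log-determinants in~\eqref{eq.S} changes by
$\log|\det G|^2$, and their coefficients add up to zero.
\end{proof}

\begin{proposition}[Law of cosines]\label{prop.cos}
If $A,B\in\pd_n$, then $\det(I-\hat A\hat B)>0$ and
\begin{equation}\label{eq.cos}
  S(A,B)=S(A,I)+S(B,I)+\log\det(I-\hat A\hat B).
\end{equation}
\end{proposition}
\begin{proof}
Since $(A+I)(B+I)-(A-I)(B-I)=2(A+B)$, we have
\begin{equation}\label{eq.factor}
  \frac{A+B}{2}=\frac{A+I}{2}\,\bigl(I-\hat A\hat B\bigr)\,\frac{B+I}{2}.
\end{equation}
The three averages have positive determinant, hence so does $I-\hat A\hat B$.
Apply $\log\det$, and subtract $\half\log\det A+\half\log\det B$ from both
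sides.
\end{proof}

\begin{corollary}\label{cor.norm}
If $A\in\pd_n$, then $\frob{\hat A}^2\le 2S(A,I)$, with strict inequality
unless $A=I$.
\end{corollary}
\begin{proof}
Let $s_1,\dots,s_n$ be the eigenvalues of $\hat A$. Put $B=A$
in~\eqref{eq.cos}. As $S(A,A)=0$,
\[
  2S(A,I)=-\log\det(I-\hat A^2)=-\sum_i\log(1-s_i^2)\ge\sum_i s_i^2
  =\frob{\hat A}^2,
\]
and equality requires every $s_i$ to vanish.
\end{proof}

\section{The $\ds$ metric}

We can now state the main result.

\begin{theorem}[Sra~\cite{sra}]\label{thm.metric}
For every $n\ge1$, the function $S$ is nonnegative and $\ds:=\sqrt S$ is a
metric on $\pd_n$.
\end{theorem}

One more estimate is required, for the last term of~\eqref{eq.cos}. It is
familiar from the theory of Fredholm determinants
(see~\cite[Chs.~2--3]{simon}); here is a direct proof.

\begin{lemma}\label{lem.det}
If $P,Q\in\C^{n\times n}$, then
$|\det(I-PQ)|\le\exp\bigl(\frob{P}\frob{Q}\bigr)$.
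\end{lemma}
\begin{proof}
Choose an orthonormal basis $u_1,\dots,u_n$ in which $PQ$ is triangular. Its
diagonal entries are $z_i=\ip{P^*u_i}{Qu_i}$. Thus
$|\det(I-PQ)|=\prod_i|1-z_i|\le\exp\sum_i|z_i|$, while by Cauchy--Schwarz
\[
  \sum_i|z_i|\le\sum_i\|P^*u_i\|\,\|Qu_i\|\le\frob{P}\frob{Q}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.metric}]
By~\eqref{eq.S}, $S$ is symmetric and $S(X,X)=0$. Given $X,Y,Z\in\pd_n$, set
$A=Z^{-1/2}XZ^{-1/2}$ and $B=Z^{-1/2}YZ^{-1/2}$.
Proposition~\ref{prop.cong} and Corollary~\ref{cor.norm} give
\begin{equation}\label{eq.sides}
  \frob{\hat A}^2\le 2S(X,Z),\qquad \frob{\hat B}^2\le 2S(Y,Z).
\end{equation}
Hence $S(X,Z)\ge0$, and $S(X,Z)=0$ forces $\hat A=0$, that is, $X=Z$. Finally,
by Propositions~\ref{prop.cong} and~\ref{prop.cos}, Lemma~\ref{lem.det},
and~\eqref{eq.sides},
\begin{align*}
  \ds^2(X,Y)
  &=\ds^2(X,Z)+\ds^2(Y,Z)+\log\det(I-\hat A\hat B)\\
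  &\le\ds^2(X,Z)+\ds^2(Y,Z)+\frob{\hat A}\frob{\hat B}\\
  &\le\bigl(\ds(X,Z)+\ds(Y,Z)\bigr)^2.\qedhere
\end{align*}
\end{proof}

The same computation identifies the cases of equality.

\begin{corollary}\label{cor.strict}
We have $\ds(X,Y)=\ds(X,Z)+\ds(Y,Z)$ if and only if $Z=X$ or $Z=Y$.
\end{corollary}
\begin{proof}
The ``if'' part is clear. If $Z\notin\{X,Y\}$, then $A\ne I$ and $B\ne I$, so
both inequalities in~\eqref{eq.sides} are strict by Corollary~\ref{cor.norm}.
The last inequality in the preceding proof is then strict too.
\end{proof}

\subsection{Tracial $C^*$-algebras}\label{sec.trace}

The proof of Theorem~\ref{thm.metric} is complete. We now show that even its
use of triangular form can be removed, by keeping one more term of the series
for $-\log(1-x)$. The resulting argument involves only the trace, so it works
in infinite dimensions.

Let $\mathcal A$ be a unital $C^*$-algebra with a faithful tracial state
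$\tau$. For invertible $x\in\mathcal A$, put $\ell(x):=\half\tau(\log x^*x)$;
thus $\ell(a)=\tau(\log a)$ when $a$ is positive. For positive invertible
$a,b$, define $\hat a:=(a-1)(a+1)^{-1}$ and
\[
  S_\tau(a,b):=\ell\Bigl(\frac{a+b}{2}\Bigr)-\half\ell(a)-\half\ell(b).
\]
The product rule for determinants is replaced by the following fact, which goes
back to Fuglede and Kadison~\cite{fk}. We include the usual differentiation
argument.

\begin{lemma}\label{lem.fk}
If $x,y\in\mathcal A$ are invertible, then $\ell(xy)=\ell(x)+\ell(y)$.
\end{lemma}
\begin{proof}
Let $p_t$, $0\le t\le1$, be a $C^1$ path of positive invertible elements, and
let $c>\max_t\|p_t\|$. Then $\max_t\|1-p_t/c\|<1$, so the series
\[
  \tau(\log p_t)=\log c-\sum_{k\ge1}\tfrac1k\,\tau\bigl((1-p_t/c)^k\bigr)
\]
may be differentiated term by term. Cyclicity of $\tau$ gives
$\frac{d}{dt}\tau(\log p_t)=\tau(p_t^{-1}p_t')$. This expression is unchanged
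when $p_t$ is replaced by $y^*p_ty$, so $\tau(\log y^*p_ty)-\tau(\log p_t)$ is
constant. Take $p_t=(1-t)1+t\,x^*x$ and compare $t=0$ with $t=1$.
\end{proof}

\begin{theorem}[Zhang~\cite{zhang}]\label{thm.trace}
The function $S_\tau$ is nonnegative, and $\sqrt{S_\tau}$ is a metric on the
positive invertible elements of $\mathcal A$.
\end{theorem}
\begin{proof}
Clearly $S_\tau$ is symmetric and $S_\tau(a,a)=0$. By Lemma~\ref{lem.fk} it is
congruence invariant, so we may take the intermediate point to be $1$.
Identity~\eqref{eq.factor} holds in $\mathcal A$. It shows that
$1-\hat a\hat b$ is invertible, and together with Lemma~\ref{lem.fk} it gives
\[
  S_\tau(a,b)=S_\tau(a,1)+S_\tau(b,1)+\ell(1-\hat a\hat b).
\]
Setting $b=a$ and using $-\log(1-r)\ge r+\half r^2$ for $0\le r<1$, we find
\begin{equation}\label{eq.quartic}
  2S_\tau(a,1)=-\tau\bigl(\log(1-\hat a^2)\bigr)
  \ge\tau(\hat a^2)+\half\tau(\hat a^4).
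\end{equation}
As $\tau$ is faithful, this proves nonnegativity and definiteness. Next,
$\log r\le r-1$ for $r>0$ yields
\[
  \ell(1-\hat a\hat b)
  \le\half\tau\bigl((1-\hat b\hat a)(1-\hat a\hat b)-1\bigr)
  =-\tau(\hat a\hat b)+\half\tau(\hat a^2\hat b^2).
\]
The right side is the inner product of $(-\hat a,\hat a^2)$ with
$(\hat b,\hat b^2)$, where pairs of self-adjoint elements carry the real inner
product $\ip{(p,q)}{(u,v)}=\tau(pu)+\half\tau(qv)$. By Cauchy--Schwarz
and~\eqref{eq.quartic}, it is at most $2\sqrt{S_\tau(a,1)S_\tau(b,1)}$. Hence
$\sqrt{S_\tau(a,b)}\le\sqrt{S_\tau(a,1)}+\sqrt{S_\tau(b,1)}$.
\end{proof}

\section{Discussion and Future Work}

We obtained the metric property of the S-divergence from one factorization and
the Cauchy--Schwarz inequality. The kernel $-\half\log\det(I-\hat A\hat B)$
plays the role of an inner product based at $I$. It is not a true inner
product, since $(\pd_n,\ds)$ does not in general embed isometrically in a
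Hilbert space~\cite{sra}. The triangle inequality, however, asks only for a
bound on a single value of this kernel, and the Frobenius norm supplies that
bound.

Two directions remain open to this approach.
\begin{itemize}
\item Sra~\cite{sra} asks which subsets of $\pd_n$ do embed in a Hilbert space.
  For subsets containing $I$, the law of cosines restates this as a question
  about positivity of the kernel above, which our estimates do not decide.
\item Other squared metrics, such as the quantum Jensen--Shannon divergence,
  are treated by writing them as integrals of
  S-divergences~\cite{virosztek,zhang}. It would be interesting to find direct
  counterparts of~\eqref{eq.cos} for them.
\end{itemize}

\end{document}
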